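# Bose-Einstein Correlations and the Phase Problem in Sonoluminescence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon pairs from a chaotic source in free space measure only the modulus of its Fourier transform. We show that in single bubble sonoluminescence the bubble wall restores the phase. Let an arbitrary locally chaotic source lie inside a homogeneous absorbing sphere. The polarization-resolved Hanbury Brown-Twiss signal, in any transparent frequency band and any two small solid angles, then determines the radius of the sphere, its permittivity, and the three-dimensional brightness at every wavelength. No symmetry, model shape or reference source is needed. The remaining ambiguity is found exactly. For a space-time density, three-photon correlations reduce it to the origin of time.

## I. Introduction

In single bubble sonoluminescence (SBSL), an acoustically trapped bubble gives off a short flash once in each period of the sound [1,2]. Laser probing shows that the collapsed gas can be a dense, strongly absorbing plasma [3]. The distribution of the emission within that gas is much harder to observe.

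Trentalange and Pandey [4] proposed to study it with the Hanbury Brown-Twiss (HBT) effect [5]. They related the two-photon correlation to the radius and lifetime of a Gaussian source. They left refraction at the bubble wall for later study, and suggested three or four photons for rough imaging of a deformed source. Hama, Kodama and Padula [6] compared several spherical profiles. Slotta and Heinz [7] expressed the correlation through space-time variances and estimated the attainable resolution. These treatments use plane waves, and both later papers point out that the correlation does not determine the source uniquely.

One obstacle is the phase problem. In two or more dimensions, a Fourier modulus fixes a compact object only when the transform does not factorize, and then only up to translation and inversion [8]. The known remedies include added reference sources [9], controlled illumination [10] and higher-order correlations [11]. A source and its surroundings can be recovered together from correlations of field amplitudes [12], but those data contain the phase.

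We show that the wall removes this obstacle for every source in the class defined below, even when the bubble itself is unknown. To our knowledge, no such result was available for photon pairs. The proof uses the surface modes of the sphere, which accumulate at a finite complex frequency [13]. At each of them the outgoing wave is a gradient on the sphere of directions, and this leaves no room for an unknown angular phase. Continuation of a modulus to complex arguments is an old device [14], and the use of several field components resembles vectorial phase retrieval [15].

## II. Two-Photon Correlation Experiment

Each detector stands in the far zone, behind a narrow filter and an elliptical analyzer. Its *setting* is $p=(\omega,\mathbf n,\mathbf e)$: a frequency, a direction, and a complex unit vector normal to $\mathbf n$. The singles rate $P(p)$ and the coincidence rate $P(p_1,p_2)$ define
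$$C(p_1,p_2)=\frac{P(p_1,p_2)}{P(p_1)P(p_2)} .$$
We put $c=1$ and denote complex conjugation by a bar.

The bubble is a stationary, nonmagnetic sphere of radius $a$ in an unbounded liquid. The permittivities of the liquid and the gas are finite sums of the usual Sellmeier and Drude-Lorentz forms,
$$
\epsilon_L=A_L+\sum_j\frac{B_j}{\Omega_j^2-\omega^2},\qquad
\epsilon=A+\sum_j\frac{b_j}{\nu_j^2-\omega^2-i\gamma_j\omega}. \tag{1}
$$
Here $A_L,A,\Omega_j,b_j,\gamma_j>0$ and $B_j,\nu_j\ge0$. The second sum has at least one term, so the gas absorbs, however weakly. We assume that the zeros of $\epsilon+\epsilon_L$ are simple, which excludes only finitely many values of $A$ when the other constants are fixed.

The liquid is known, but $a$ and $\epsilon$ are not. Observations are made in an open interval $I$ of positive frequencies on which $0<\epsilon_L<\infty$. We write
$$k=\omega\sqrt{\epsilon_L},\qquad \kappa^2=\omega^2\epsilon,\qquad \mu=\epsilon/\epsilon_L .$$

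The light comes from a zero-mean Gaussian current in the bubble, isotropic at each point and uncorrelated between points:
$$
\langle \mathbf J(\mathbf x,\omega_1)\,\mathbf J^\dagger(\mathbf y,\omega_2)\rangle=\mathbb 1\,\delta^3(\mathbf x-\mathbf y)\,S(\mathbf x;\omega_1,\omega_2). \tag{2}
$$
Sum-frequency correlations are neglected, as in [4]. We require $S\ne0$ to be entire in $\omega_1$ and $\bar\omega_2$, with values in the integrable functions of $\mathbf x$. Like any covariance, it is a positive semidefinite kernel in the frequencies, now complex. Analyticity is the usual consequence of a flash of finite duration. The spectrum and the time history may differ from point to point. The model of [4], confined to the bubble, is the special case
$$
S(\mathbf x;\omega_1,\omega_2)=\int\rho(\mathbf x,t)\,e^{i(\omega_1-\bar\omega_2)t}\,dt , \tag{3}
$$
where $\rho\ge0$ has finite duration or Gaussian tails in time.

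Let $\mathbf u(\mathbf x;p)$ be the field produced in the bubble by the incident wave $\mathbf e\,e^{-ik\mathbf n\cdot\mathbf x}$. By reciprocity the detected amplitude is $\int\mathbf u\cdot\mathbf J\,d^3x$, apart from a known function of frequency which we drop. Its covariance is
$$
\Gamma(p_1,p_2)=\int S(\mathbf x;\omega_1,\omega_2)\,\mathbf u(\mathbf x;p_1)\cdot\overline{\mathbf u(\mathbf x;p_2)}\,d^3x . \tag{4}
$$
By the Gaussian moment theorem [16], every multiphoton rate is a permanent of $\Gamma$. In particular,
$$
P(p)=\Gamma(p,p),\qquad P(p_1,p_2)-P(p_1)P(p_2)=|\Gamma(p_1,p_2)|^2 . \tag{5}
$$

Without the wall, $\Gamma$ is $\mathbf e_1\cdot\bar{\mathbf e}_2$ times a Fourier transform of $S$, and summing over polarizations gives the correlation function of [4]. The convolutions $\rho_1(\mathbf x)*\rho_2(\mathbf x)$ and $\rho_1(\mathbf x)*\rho_2(-\mathbf x)$, with a common time profile, then have identical rates (5). With the wall, no such pairs exist.

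**Theorem 1.** *Let $(a,\epsilon,S)$ and $(\tilde a,\tilde\epsilon,\tilde S)$ be two systems as above, in the same liquid. Suppose their excess coincidence rates (5) agree for all $p_1$ and $p_2$ in two nonempty open sets of settings. Then $\tilde a=a$ and $\tilde\epsilon=\epsilon$. With $\mathbf x$ measured from the center of each bubble,*
$$
\tilde S(\mathbf x;\omega_1,\omega_2)=f(\omega_1,\omega_2)\,S(\mathbf x;\omega_1,\omega_2),\qquad |f|=1,\quad f(\omega,\omega)=1, \tag{6}
$$
*for $\omega_1,\omega_2\in I$. In particular, the brightness $S(\mathbf x;\omega,\omega)$ is uniquely determined. Conversely, systems related in this way have the same one- and two-photon rates.*

The converse follows at once from (4) and (5). Moving a bubble together with its source changes no rate, so we center both bubbles at the origin. The proof has five steps.

**Step 1. The field in the bubble.** Let $Y_{lm}$ be real orthonormal spherical harmonics, and put
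$$
F_l(y)=\frac{(2l+1)!!\,j_l(y)}{y^{l}},\qquad G_l(z)=\frac{i\,z^{l+1}h_l^{(1)}(z)}{(2l-1)!!}.
$$
For $l\ge1$ define
$$\mathbf M_{lm}=\nabla\times[\mathbf x\,r^lF_l(\kappa r)Y_{lm}(\hat{\mathbf x})],\qquad \mathbf N_{lm}=\nabla\times\mathbf M_{lm}.$$
These fields are linearly independent, analytic in $\mathbf x$, and entire in $\kappa^2$. Mie's solution [13] reads
$$
\mathbf u=\sum_{l,m}\beta_l\left[\frac{\mathbf e\cdot\nabla_nY_{lm}(\mathbf n)}{D^E_l}\,\mathbf N_{lm}-ik\,\frac{(\mathbf n\times\mathbf e)\cdot\nabla_nY_{lm}(\mathbf n)}{D^M_l}\,\mathbf M_{lm}\right], \tag{7}
$$
where $\nabla_n$ is the gradient on the unit sphere and
$$\beta_l=\frac{4\pi(-ik)^{l-1}}{l(l+1)(2l+1)!!}.$$
Matching the tangential fields at $r=a$ gives, with $y=\kappa a$ and $z=ka$,
$$
(2l+1)D_l^E=\big[(l+1)F_l+yF_l'\big]G_l+\mu F_l\big[lG_l-zG_l'\big]. \tag{8}
$$
The magnetic denominator $D_l^M$ is the same expression with the explicit factor $\mu$ replaced by 1.

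The Bessel series are
$$
F_l(y)=\sum_{j\ge0}\frac{(-y^2/2)^j}{j!\,(2l+3)(2l+5)\cdots(2l+2j+1)},
$$
$$
G_l(z)=\sum_{j\ge0}\frac{(z^2/2)^j}{j!\,(2l-1)(2l-3)\cdots(2l-2j+1)}+\frac{i\,z^{2l+1}F_l(z)}{(2l+1)!!\,(2l-1)!!}.
$$
They give, uniformly on bounded sets and together with derivatives,
$$
\ln F_l=-\frac{y^2}{4l+6}+O(l^{-3}),\qquad \ln G_l=\frac{z^2}{4l-2}+O(l^{-3}). \tag{9}
$$
Since $y^2=\mu z^2$, it follows that
$$
\frac{D_l^E}{F_lG_l}=\frac{l+1+\mu l}{2l+1}-\frac{\mu z^2}{2l^2}+O(l^{-3}),\qquad
\frac{D_l^M}{F_lG_l}=1-\frac{(1+\mu)z^2}{4l^2}+O(l^{-3}). \tag{10}
$$

Let $U$ be the union of $I$ with the open upper and lower half-planes. By (1), $\omega\epsilon$ and $\omega\epsilon_L$ have positive imaginary parts when $\operatorname{Im}\omega>0$. Hence $k$ is analytic and nonzero on $U$, and $\operatorname{Im}k>0$ in the upper half-plane. The poles of $\epsilon$ and the zeros of $1+\mu$ in $U$ form a finite set $Z$ in the lower half-plane.

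On a compact subset of $U\setminus Z$, (10) bounds all but finitely many denominators away from zero. The $\beta_l$ fall factorially, while the other factors in (7) grow at most exponentially, even for slightly complex $\mathbf n$. Thus $\mathbf u$ is meromorphic in $\omega$ on $U\setminus Z$ and real analytic in $(\mathbf n,\mathbf e)$.

No denominator vanishes on $I$ or in the upper half-plane. A zero would give a nonzero outgoing field $\mathbf E$ with no source. On $I$, its radiated and absorbed powers would sum to zero, although the first is nonnegative and the second is positive. For $\operatorname{Im}\omega>0$ the field would decay exponentially and satisfy
$$\int\left(\omega^{-1}|\nabla\times\mathbf E|^2-\omega\,\epsilon(\mathbf x)|\mathbf E|^2\right)d^3x=0,$$
where $\epsilon(\mathbf x)$ is the local permittivity. But the imaginary part of this integral is negative.

**Step 2. A sequence of purely electric resonances.** At large $\omega$, both $\epsilon+\epsilon_L$ and $\tilde\epsilon+\epsilon_L$ have the form $c_0-c_1\omega^{-2}+O(\omega^{-3})$ with $c_0,c_1>0$. Their product is therefore a nonconstant rational function, finite and nonzero at infinity. It must have a zero $\zeta_\infty$.

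Exchanging the systems if necessary, we may suppose that $\epsilon+\epsilon_L$ vanishes at $\zeta_\infty$. This zero is simple, so $\tilde\epsilon+\epsilon_L$ has no pole there. It is not real, because $\operatorname{Im}\epsilon\neq0$ at real $\omega\ne0$, and $\epsilon+\epsilon_L$ is positive or infinite at $\omega=0$. Hence $\operatorname{Im}\zeta_\infty<0$, and both gas permittivities are analytic at $\zeta_\infty$.

By (10), $D_l^E\to(1+\mu)/2$ uniformly near $\zeta_\infty$, while
$$D_l^E(\zeta_\infty)=\frac1{2l+1}+O(l^{-2})\ne0$$
for large $l$. Hurwitz's theorem gives zeros $\zeta_l$ of $D^E_l$ with
$$
\zeta_l\to\zeta_\infty,\qquad \zeta_l\ne\zeta_\infty . \tag{11}
$$

The magnetic denominators of both bubbles tend uniformly to 1 near $\zeta_\infty$. Only finitely many of them can vanish in a small disc about this point, and their zeros are isolated. So for large $l$, no magnetic denominator of either bubble vanishes at $\zeta_l$, and $\zeta_l\notin Z\cup\tilde Z$.

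Call a complex frequency $\zeta$ *dark* if $S(\cdot\,;\zeta,\zeta)=0$. Since $S\ne0$, some $\omega_0$ is not dark. By the Cauchy-Schwarz inequality, every dark frequency is a zero of the nonzero entire function $S(\cdot\,;\zeta,\omega_0)$. Dark frequencies are therefore isolated. For large $l$, neither $\zeta_l$ nor $\bar\zeta_l$ is dark for either source. We shall use the following fact: if $\zeta$ is not dark and $\mathbf w\ne0$ is an analytic field, then
$$
\int S(\mathbf x;\zeta,\zeta)\,|\mathbf w(\mathbf x)|^2\,d^3x>0 . \tag{12}
$$
It holds because $\mathbf w$ vanishes only on a set of zero volume.

Fix a large $l$ and write $\zeta=\zeta_l$. Then $\mathbf u$ has a pole of some order $s\ge1$ at $\zeta$, with leading coefficient
$$
\mathbf v=\lim_{\omega\to\zeta}(\omega-\zeta)^s\,\mathbf u=\sum_j r_j\sum_m\big(\mathbf e\cdot\nabla_nY_{jm}(\mathbf n)\big)\,\mathbf N_{jm}. \tag{13}
$$
The sum over $j$ is finite and nonempty, with $r_j\neq0$. For each $j$ the vectors $\nabla_nY_{jm}$ span the tangent plane. Hence $\mathbf v\neq0$ for every $\mathbf n$ and $\mathbf e$.

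**Step 3. Recovery of the phase.** The settings form a connected analytic manifold, so $|\Gamma|^2=|\tilde\Gamma|^2$ for all settings. Write
$$\Gamma=\mathbf e_1\cdot W\bar{\mathbf e}_2,$$
where the matrix $W(\omega_1,\mathbf n_1;\omega_2,\mathbf n_2)$ is transverse to $\mathbf n_1$ on the left and to $\mathbf n_2$ on the right.

The quantity $|\Gamma|^2$ is a Hermitian form in each polarization vector. It therefore determines $W\otimes\overline W$, the list of all products of an element of $W$ with the conjugate of an element. Keep $\xi=(\omega_2,\mathbf n_2)$ real and continue in the first frequency. In the lower half-plane this gives
$$
W(\omega,\mathbf n;\xi)\otimes\overline{W(\bar\omega,\mathbf n;\xi)}=\tilde W(\omega,\mathbf n;\xi)\otimes\overline{\tilde W(\bar\omega,\mathbf n;\xi)} . \tag{14}
$$
The second factor on each side is holomorphic there. Define
$$
L=\lim_{\omega\to\zeta}(\omega-\zeta)^sW(\omega,\mathbf n;\xi),\qquad H=W(\bar\zeta,\mathbf n;\xi),\qquad \tilde H=\tilde W(\bar\zeta,\mathbf n;\xi).
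$$

Neither $H$ nor $\tilde H$ vanishes identically. Otherwise we could continue $\omega_2$ to $\bar\zeta$, set $p_2=p_1$, and contradict (12) with $\mathbf w=\mathbf u$ or $\tilde{\mathbf u}$.

Moreover, $L$ has rank two somewhere. If all its $2\times2$ minors vanished, they would still vanish after continuation in $\omega_2$. So would the minors of the leading coefficient of $L$ at $\omega_2=\zeta$, $\mathbf n_2=\mathbf n$. But that coefficient is the matrix of the form
$$\mathbf e\mapsto\int S(\mathbf x;\zeta,\zeta)\,|\mathbf v|^2d^3x,$$
which is positive definite on the transverse plane by (12) and (13).

By analyticity, there is a connected open product set of points $(\mathbf n,\xi)$ on which $L$ has rank two and $H,\tilde H\ne0$. On this set, (14) shows that the limit $\tilde L=\lim(\omega-\zeta)^s\tilde W$ exists and that
$$L\otimes\overline H=\tilde L\otimes\overline{\tilde H}.$$
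Hence there is a smooth nonzero scalar $\lambda(\mathbf n,\xi)$ with
$$
\tilde L=\lambda L,\qquad H=\bar\lambda\,\tilde H . \tag{15}
$$

Only electric terms are singular at $\zeta$, in either bubble. By (7), the columns of $L$ and $\tilde L$ are therefore gradients in $\mathbf n$, say $\nabla_nh_b$ and $\nabla_n\tilde h_b$. Taking the surface curl of $\nabla_n\tilde h_b=\lambda\nabla_nh_b$ gives
$$
\nabla_n\lambda\times\nabla_nh_b=0\qquad\text{for every column } b .
$$
Two of the columns are independent, so $\nabla_n\lambda=0$.

It now follows from (15) that
$$
\Delta(\omega)=W(\omega,\mathbf n;\xi)\otimes\tilde W(\omega,\mathbf n';\xi)-\tilde W(\omega,\mathbf n;\xi)\otimes W(\omega,\mathbf n';\xi)
$$
vanishes at $\omega=\bar\zeta_l$ for an open set of $(\mathbf n,\mathbf n',\xi)$, and hence for all of them. This is true for every large $l$. By (11), the points $\bar\zeta_l$ accumulate inside the upper half-plane, where $\Delta$ is holomorphic. Therefore $\Delta$ vanishes identically, and in particular on $I$.

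Fix $\omega_1,\omega_2\in I$. Where $W\ne0$, the equation $\Delta=0$ says that $\tilde W=fW$ with $f$ independent of $\mathbf n_1$. Exchanging the two photons replaces $W$ by its adjoint, so $f$ is also independent of $\mathbf n_2$. Thus $f$ is constant on an open set of directions, and analyticity gives
$$
\tilde\Gamma(p_1,p_2)=f(\omega_1,\omega_2)\,\Gamma(p_1,p_2) \tag{16}
$$
for all directions and polarizations. If $W$ vanishes identically at these frequencies, so does $\tilde W$, and we take $f=1$. Equality of the moduli gives $|f|=1$, and positivity of the singles rates gives $f(\omega,\omega)=1$.

**Step 4. Recovery of the bubble.** Take $\omega\in I$ not dark. By (16), the complex function $\Gamma$ is known at $\omega_1=\omega_2=\omega$. Projecting on the orthogonal vector harmonics in (7) gives
$$
Q^E_l=\frac{\int S\sum_m|\mathbf N_{lm}|^2d^3x}{|D^E_l|^2},\qquad Q^M_l=\frac{\int S\sum_m|\mathbf M_{lm}|^2d^3x}{|D^M_l|^2}.
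$$
The addition theorem and the identity $(2l+1)F_l+yF_l'=(2l+1)F_{l-1}$ yield
$$
\sum_m|\mathbf M_{l-1,m}|^2=\frac{l(l-1)(2l-1)}{4\pi}\,r^{2l-2}|F_{l-1}|^2,
$$
$$
\sum_m|\mathbf N_{lm}|^2=\frac{l(l+1)(2l+1)^2}{4\pi}\,r^{2l-2}\left[(l+1)|F_{l-1}|^2+l\left|\frac{\kappa rF_l'}{2l+1}\right|^2\right],
$$
with argument $\kappa r$ throughout.

By (9), the last term is of relative order $l^{-4}$, uniformly for $r\le a$. To this order the two integrands are proportional, and the source cancels from their ratio:
$$
X_l\equiv\frac{(l+1)^2(2l+1)^2}{(l-1)(2l-1)}\,\frac{Q^M_{l-1}}{Q^E_l}=\left|\frac{D^E_l}{D^M_{l-1}}\right|^2\big[1+O(l^{-4})\big].
$$
Equation (9) also gives
$$\frac{F_lG_l}{F_{l-1}G_{l-1}}=1+\frac{(\mu-1)z^2}{4l^2}+O(l^{-3}).$$
Combining this with (10), we obtain
$$
X_l=\left|\frac{l+1+\mu l}{2l+1}\right|^2\left[1+\frac{k^2a^2}{l^2}\operatorname{Re}R+O(l^{-3})\right],\qquad R=\frac{\mu(\mu-1)}{\mu+1}. \tag{17}
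$$

The first two orders are $X_l=|1+\mu|^2/4+(1-|\mu|^2)/4l+O(l^{-2})$. They fix $|1+\mu|$ and $|\mu|$, and hence $\mu$, since $\operatorname{Im}\mu>0$. Thus the rational functions $\epsilon$ and $\tilde\epsilon$ coincide.

The next order fixes $a$, provided $\operatorname{Re}R$ does not vanish throughout $I$. If it did, then $R(\omega)=-\overline{R(\bar\omega)}$, and the pole of $R$ at $\zeta_\infty$ would have a mirror image in the upper half-plane. There $\mu$ is finite and different from $-1$, so this is impossible. Hence $\tilde a=a$.

**Step 5. Recovery of the source.** This last step is a linear inversion of a familiar kind [17]. Fix $\omega_1,\omega_2\in I$ and put $\sigma=\tilde S-fS$. The two systems now have the same $\mathbf u$. Projecting (16) on vector harmonics gives
$$\int\sigma\,\mathbf w_1\cdot\bar{\mathbf w}_2\,d^3x=0$$
whenever $\mathbf w_1$ and $\mathbf w_2$ are among the $\mathbf M_{lm},\mathbf N_{lm}$ at frequencies $\omega_1$ and $\omega_2$ respectively.

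With $k$ replaced by $\kappa$ and all denominators equal to 1, the series (7) sums to $\mathbf e\,e^{-i\kappa\mathbf n\cdot\mathbf x}$, uniformly in the bubble. Choosing $\mathbf e_1=\mathbf e_2$ normal to both directions, we find
$$
\int\sigma(\mathbf x)\,e^{-i(\kappa_1\mathbf n_1-\bar\kappa_2\mathbf n_2)\cdot\mathbf x}\,d^3x=0 .
$$
This equation persists for complex polar angles. Since $\kappa_1,\kappa_2\ne0$, the map $(\mathbf n_1,\mathbf n_2)\mapsto\kappa_1\mathbf n_1-\bar\kappa_2\mathbf n_2$ has complex rank three at nonparallel directions. The entire Fourier transform of $\sigma$ thus vanishes on an open subset of $\mathbb C^3$. Hence $\sigma=0$, which proves Theorem 1. ∎

A small bubble shows how the wall enters at real frequencies. Equation (7) gives
$$
\mathbf u=\alpha_1\mathbf e-\frac{ik}{2}\big[(\alpha_2+1)(\mathbf n\cdot\mathbf x)\,\mathbf e+(\alpha_2-1)(\mathbf e\cdot\mathbf x)\,\mathbf n\big]+O(k^2a^2),
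$$
with $\alpha_1=3/(2+\mu)$ and $\alpha_2=5/(3+2\mu)$. Take equal frequencies and an opening angle $\theta$, with $\mathbf e_1$ normal to the plane of the detectors and $\mathbf e_2$ in that plane. Then
$$
C-1=\left|\frac{\alpha_2-1}{2\alpha_1}\right|^2k^2(\mathbf x_0\cdot\mathbf e_1)^2\sin^2\theta+O(k^3a^3), \tag{18}
$$
where $\mathbf x_0$ is the centroid of the emission relative to the center of the bubble. In free space this signal vanishes for every source. The coefficient is about $0.008$ for a transparent gas in water ($\mu\approx0.56$), and $2/9$ for a plasma with $\mu=-1+i$.

## III. Further Applications

**Shape and time structure.** Theorem 1 fixes the brightness separately at each wavelength. Photon pairs therefore determine a hot core, a line-emitting shell, or the faceted surface contemplated in [4].

For the model (3), expansion in $\Omega=\omega_1-\omega_2$ at a point of nonzero brightness gives
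$$
\ln S=\ln\int\rho\,dt+i\Omega\,t_0(\mathbf x)-\tfrac12\Omega^2\tau^2(\mathbf x)+\cdots,
$$
where $t_0$ and $\tau^2$ are the local mean and variance of the emission time. By (6), the pair rates determine $\tau(\mathbf x)$, and they determine $t_0(\mathbf x)$ up to one common constant. The factor $f$ is nevertheless a true ambiguity. For example, $\rho_0(\mathbf x)g(t)$ and $\rho_0(\mathbf x)g(-t)$ have the same pair rates.

**Three photons.** A third detector removes every ambiguity that any frequency-resolved counting experiment could remove.

**Theorem 2.** *In Theorem 1, suppose that the three-photon rates also agree on an open set of triples of settings. Then (6) holds with $f=\chi(\omega_1)\overline{\chi(\omega_2)}$ and $|\chi|=1$, and the rates of all orders agree. For sources of the form (3), $\tilde\rho(\mathbf x,t)=\rho(\mathbf x,t-t_1)$ for a constant $t_1$.*

The sign of a closure phase is ordinarily ambiguous in triple correlations [11]. We fix it with the geometric phase of the analyzers, whose role in intensity interferometry was pointed out in [18].

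*Proof.* The only new term in the three-photon permanent is $2\operatorname{Re}T$, where
$$T=\Gamma(p_1,p_2)\,\Gamma(p_2,p_3)\,\Gamma(p_3,p_1).$$
Since $|\tilde T|=|T|$, we have $(\tilde T-T)(\tilde T-\overline T)=0$. By analyticity, one of the two factors vanishes identically.

Take all three frequencies equal to some $\omega_0\in I$ that is not dark, and all three directions equal. There $\tilde T=T$ by (16). By (12), $\Gamma$ is a positive definite inner product on the polarization vectors. Let $\mathbf a_1,\mathbf a_2$ be an orthonormal basis for it, and choose analyzers along $\mathbf a_1$, $\mathbf a_1+\mathbf a_2$ and $\mathbf a_1+i\mathbf a_2$. Then $T$ is a positive multiple of $1-i$, which is not real. Hence $\tilde T=T$ everywhere.

For frequencies near $\omega_0$ it follows that
$$f(\omega_1,\omega_2)\,f(\omega_2,\omega_3)\,f(\omega_3,\omega_1)=1.$$
Setting $\omega_3=\omega_0$ gives the stated form of $f$, with
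$$\chi(\omega)=f(\omega,\omega_0)=\frac{\int\tilde S(\mathbf x;\omega,\omega_0)\,d^3x}{\int S(\mathbf x;\omega,\omega_0)\,d^3x}.$$
This meromorphic function has unit modulus on $I$, so it has no poles there. The relation therefore extends to all of $I$ by analyticity. Such a factor cancels from every permanent.

In the model (3), $f$ depends only on $\Omega$ and satisfies $f(\Omega)f(\Omega')=f(\Omega+\Omega')$ near zero. So $f=e^{i\Omega t_1}$, and analyticity in $\Omega$ gives the last assertion. ∎

**A finite experiment.** In practice the source is fitted with finitely many parameters. Let the bubble be known, and let
$$S_w=\sum_{j=1}^d w_jS_j,\qquad w_j>0,$$
where the $S_j$ are admissible sources with linearly independent brightness distributions. They might describe $d$ cells of a grid.

**Corollary.** *For almost every choice of $2d-1$ pairs of settings, the vector $E(w)$ of excess coincidence rates determines $w$. On every compact set $K$ of positive weights there is a constant $c_K>0$ such that*
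$$
|E(w)-E(w')|\ge c_K\,|w-w'| . \tag{19}
$$

*Proof.* We use a standard dimension count [19]. For a pair of settings $\pi$, define the real bilinear form $B_\pi(w,\eta)=2\operatorname{Re}\,\overline{\Gamma_w}\,\Gamma_\eta$. Then
$$
|\Gamma_w|^2-|\Gamma_{w'}|^2=B_\pi\big(\tfrac12(w+w'),\,w-w'\big).
$$

Let $w$ be positive and $\eta\ne0$. If $B_\pi(w,\eta)$ vanished for all $\pi$, the sources with weights $w\pm t\eta$ would have equal excess rates for small $t$. Theorem 1 would give them equal brightness, contrary to linear independence. So $B_\pi(w,\eta)$ is a nonzero analytic function of $\pi$, and its zeros have codimension at least one.

Unit vectors $w$ and $\eta$ carry $2d-2$ parameters in all. The analytic set of points $(w,\eta,\pi_1,\dots,\pi_{2d-1})$ at which all $2d-1$ forms vanish therefore has smaller dimension than the space of the $\pi$'s. Its projection on that space has measure zero.

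For any choice outside this projection, the vector of forms never vanishes. Its length has a positive minimum over unit $\eta$ and $w$ in the convex hull of $K$. This gives (19). ∎

The bound survives averaging over sufficiently small apertures and pass bands, because this changes the forms only slightly. A least-squares fit to $\mathcal N$ independent flashes then has an error of order $\mathcal N^{-1/2}$. In free space, by contrast, no number of pair settings distinguishes a pattern on a symmetric grid from its inverted copy.

## IV. Conclusions

Refraction and absorption by the bubble make the HBT problem uniquely solvable. Photon pairs determine the bubble radius, the permittivity of the gas, and the full brightness distribution at each wavelength. For a space-time density, photon triples supply everything else except the origin of time.

These are theorems about exact rates in the model of Section II. We have not estimated $c_K$, nor the noise sensitivity when the source and bubble are unrestricted. The analytic continuation and the high multipoles in (17) suggest that this sensitivity is severe. The filters must also resolve the inverse flash duration, and the practical limits found in [7] still apply. Uniqueness remains open for unpolarized detectors, for data at a single frequency, and for a bubble whose permittivity varies in space or time.
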